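\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\nn}{\nonumber}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\ve}{\varepsilon}
\newcommand{\go}{\mathfrak{g}}
\newcommand{\Lie}{\mathcal{L}_\xi}
\newcommand{\nw}{{}^{\rm n}\!}
\newcommand{\pn}{{}^{\rm pn}\!}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title{Spin and energy evolution equations for extended bodies to all post-Newtonian orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evolution equations for the spin and energy of a body with arbitrary shape and arbitrarily strong internal gravity are derived to all post-Newtonian orders and all multipole orders. Only the vacuum field equations in a shell around the body are used. We treat these equations as a Hamiltonian system in the radius. Its normal form, given by an explicit recursion, defines mass, current and tidal moments that determine the metric in the shell and agree with the standard moments at 1PN order. In terms of these moments the torque and the tidal work are bilinear, with no corrections at any order. The leading terms are the equations of Racine. The next terms involve only known 1PN moments. They extend the 1PN torque of Damour, Soffel and Xu to compact objects and give the evolution of the energy at 2PN order.
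\end{abstract}
\maketitle

\section{Introduction}

Racine and Flanagan \cite{rf}, hereafter RF, describe a body at first post-Newtonian (1PN) order by multipole and tidal moments read off from the metric in a surrounding vacuum shell, the buffer region. Gravity may be arbitrarily strong inside the shell. In this framework Racine \cite{racine} obtained the leading-order evolution equations for the spin and the energy, with all multipoles included. They agree with those found by Damour, Soffel and Xu (DSX) for weak self-gravity \cite{dsxII}. He left the next order open, expecting it to require a 2PN theory of reference frames. His leading-order equations are still used in current work on dissipative tides \cite{bhy}.

Several related results are known. DSX derived the 1PN torque for weakly self-gravitating bodies \cite{dsxIII}. For bodies of any compactness, the leading couplings of the lowest mass and current multipoles were found by Thorne and Hartle \cite{th} and Zhang \cite{zhang}, and the leading quadrupolar tidal work is independent of gauge and of energy localization \cite{purdue,favata,bc}. There are also two kinds of exact balance law. Quasilocal laws \cite{by,mcgrath} are written in terms of fields on a chosen surface and depend on that surface. The laws of Harte \cite{harte}, developed further in \cite{hbf}, have test-body form in an effective metric. They require a stress-energy tensor, which excludes black holes, and they do not yet provide an algorithm for the effective metric at nonlinear orders (see the discussion in \cite{mpu}). Matched expansions cover black holes and give the field outside a small body at any order \cite{pound}, but test-body laws have been established from them only at low orders \cite{mpu}. In worldline effective theories a bilinear coupling between multipoles and tidal fields is the starting point \cite{gr,ross}.

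In this paper we derive the spin and energy equations from the vacuum field equations at every order in the post-Newtonian parameter $\ve$. From the metric in the buffer region we construct mass and current moments $M_L,S_L$, tidal moments $G_L,H_L$, a spin $\cS_i$ and an energy $\cE$. Each is built from surface integrals over a sphere and is independent of the radius of the sphere. The four families of moments determine the metric in the buffer region, and they reduce to those of RF at 1PN order. We prove that
\bea
\dot{\cS}_i=\sum_{l=1}^\infty\frac{1}{l!}\,\epsilon_{ijk}\left[M_{jL}G_{kL}+\ve^2\,\frac{l+1}{l+2}\,S_{jL}H_{kL}\right], \label{spinlaw}\\
\dot{\cE}=\ve^2\sum_{l=2}^\infty\frac{1}{l!}\left[G_L\dot M_L+\ve^2\,\frac{l}{l+1}\,H_L\dot S_L\right] \label{energylaw}
\eea
hold to all orders in $\ve$. Control of all orders matters most for compact bodies, whose multipole couplings can be smaller than the terms dropped in a low-order truncation (section I\,D of RF). We also write out the first order beyond \cite{racine} in full [Eqs.~(\ref{spin1pn}), (\ref{torque1pn}), (\ref{energy2pn}) and (\ref{work2pn}) below]. As far as we know, the 2PN energy equation with all multipoles is new even for weak self-gravity.

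Two borrowed ideas guide the derivation. Radius-independent conjugate data can be obtained by a canonical transformation of a radial Hamiltonian system, as in Papadimitriou's treatment of holographic renormalization \cite{papa}. Near a symmetric configuration, the generator of the symmetry is quadratic in suitable canonical coordinates, a fact familiar from the theory of momentum maps \cite{amm}. For radial evolution, the generators of time translations and rotations are the fluxes of energy and angular momentum.

Section~\ref{sec:formalism} states our assumptions and the conservation laws we use. The moments are constructed in section~\ref{sec:solutions} and the coordinates are fixed in section~\ref{sec:adapted}. Sections~\ref{sec:spin} and \ref{sec:energy} treat the spin and the energy.

\subsection{Notation and conventions}

We set $G=c=1$ and follow the sign conventions of \cite{mtw}. Greek indices are spacetime indices. Latin indices are spatial and are contracted with $\delta_{ij}$. We write $r=|\mathbf{x}|$ and $n^i=x^i/r$. As in \cite{thorne,dsxI}, $L$ stands for $a_1\ldots a_l$, so that $x^L=x^{a_1}\cdots x^{a_l}$ and $\partial_L=\partial_{a_1}\cdots\partial_{a_l}$. Angular brackets on indices denote the symmetric trace-free (STF) part, and $(-1)!!=1$. The symbol $\oint$ is the integral over solid angle at fixed $r$ and $t$, and $\cY_{lm}$ are real orthonormal spherical harmonics. Tensor components refer to the coordinates $(x^0,x^i)$ with $x^0=t/\ve$. An overdot is $\partial_t$, so $\partial_0=\ve\partial_t$.

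\section{Summary of the formalism}\label{sec:formalism}

We work in the buffer region $r_-<r<r_+$ of one body, over some interval of $t$. The Gothic metric $\go^{\mu\nu}=\sqrt{-g}g^{\mu\nu}=\eta^{\mu\nu}+h^{\mu\nu}$ is parametrized exactly by ten potentials $\phi=(u,a_i,s_{ij})$,
\be\label{param}
\go^{00}=-e^{4u}-s_{kk},\qquad \go^{0i}=-4a_i,\qquad \go^{ij}=\delta_{ij}+s_{ij}.
\ee
This extends the exponential parametrization of DSX \cite{dsxI}.

We assume that $\phi$ is an asymptotic series in integer powers of $\ve$ with coefficients smooth in $(t,x^i)$. The coefficients may be polynomials in $\log\ve$, and $O(\ve^n)$ allows for such logarithms. The vacuum Einstein equations and the harmonic condition $\partial_\nu\go^{\mu\nu}=0$ hold order by order, as will all our equations. No boundary conditions are imposed, so radiation reaction and tails are allowed. Nothing is assumed about the region $r\leq r_-$, including its topology.

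The first terms of the series are taken to be those of RF in their body-adapted coordinates \cite{rf,racine}:
\be\label{orders}
\fl u=-\ve^2\Phi-\ve^4\psi+O(\ve^5),\qquad a_i=-\frac{\ve^3}{4}\zeta_i+O(\ve^5),\qquad s_{ij}=O(\ve^4),
\ee
where
\bea
\fl \Phi=-\sum_{l=0}^\infty\frac{1}{l!}\left[(-1)^l\,\nw M_L\partial_L\frac1r+\nw G_Lx^L\right],\\
\fl \psi=-\sum_{l=0}^\infty\frac{1}{l!}\left[(-1)^l\left(\pn M_L\partial_L\frac1r+\nw\ddot M_L\partial_L\frac r2\right)+\left(\pn G_L+\frac{r^2\,\nw\ddot G_L}{2(2l+3)}\right)x^L\right],\label{psi}\\
\fl \zeta_i=-\sum_{l=0}^\infty\frac{1}{l!}\Bigg[\frac{4(-1)^l}{l+1}\left(\nw\dot M_{iL}-l\,\epsilon_{ji<a_l}\nw S_{L-1>j}\right)\partial_L\frac1r \nn\\
+\left(\frac{l}{l+1}\epsilon_{ji<a_l}\nw H_{L-1>j}-4\,\frac{2l-1}{2l+1}\delta_{i<a_l}\nw\dot G_{L-1>}\right)x^L\Bigg].\label{zeta}
\eea
All moments are STF, and $\nw M_i=\pn M_i=\nw G=\pn G=\nw H_i=0$. We assume that the mass $\nw M$ is nonzero.

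We will need a Lagrangian for the field equations. Let $\go_{\mu\nu}$ be the inverse of $\go^{\mu\nu}$, and set
\bea
\fl w^\alpha=\go^{\mu\nu}\Gamma^\alpha_{\mu\nu}-\go^{\alpha\mu}\Gamma^\beta_{\mu\beta},\qquad
v^\alpha=\frac12\eta_{\mu\nu}\left(h^{\mu\sigma}\partial_\sigma h^{\nu\alpha}-h^{\mu\alpha}\partial_\sigma h^{\nu\sigma}\right),\\
\fl 16\pi\Lambda=\sqrt{-g}R-\partial_\alpha k^\alpha-\frac12\go_{\mu\nu}\,\partial_\rho\go^{\mu\rho}\,\partial_\sigma\go^{\nu\sigma},\qquad k^\alpha=w^\alpha+v^\alpha.\label{lagdef}
\eea
The last term of $\Lambda$ is quadratic in the harmonic condition, so our metric solves the Euler--Lagrange equations of $\Lambda$. The Gothic form of Einstein's first-order Lagrangian \cite{goldberg,bernard} gives
\bea
32\pi\Lambda&=&-\frac12\left(\go_{\mu\rho}\go_{\nu\sigma}-\frac12\go_{\mu\nu}\go_{\rho\sigma}\right)\go^{\alpha\beta}\partial_\alpha\go^{\mu\nu}\partial_\beta\go^{\rho\sigma}\nn\\
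&&+(\go_{\mu\nu}-\eta_{\mu\nu})\left(\partial_\rho\go^{\mu\sigma}\partial_\sigma\go^{\nu\rho}-\partial_\rho\go^{\mu\rho}\partial_\sigma\go^{\nu\sigma}\right),\label{lag}
\eea
where the term with $\eta_{\mu\nu}$ is the contribution of $v^\alpha$. Three properties follow on inserting (\ref{param}). First, the quadratic part of $\Lambda$ is $-\eta^{\alpha\beta}\partial_\alpha\phi\cdot\partial_\beta\phi/8\pi$, with the nondegenerate product
\be\label{product}
\phi\cdot\phi'=uu'-4a_ia'_i+\frac18\left(s_{ij}s'_{ij}-s_{ii}s'_{jj}\right).
\ee
Second, $\Lambda$ is invariant under the time reversal $(x^0,a_i)\to(-x^0,-a_i)$. Third,
\be\label{pureu}
\Lambda=-\frac{1}{8\pi}\left[\partial_iu\,\partial_iu-e^{4u}(\partial_0u)^2\right]\qquad\mbox{when } a_i=s_{ij}=0.
\ee

Throughout, $\xi$ is either the time translation $\partial_0$ or a rotation $\epsilon_{ijk}x^j\partial_k$. These symmetries of $\Lambda$ preserve the surfaces of constant $r$. Their Noether currents,
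\be
\cJ^\alpha=\frac{\partial\Lambda}{\partial\phi_{,\alpha}}\Lie\phi-\xi^\alpha\Lambda,
\ee
are conserved on every solution of the Euler--Lagrange equations.

On a vacuum metric in harmonic coordinates the currents have a superpotential, which we find in the standard way \cite{katz,iw}. The boundary term in the variation of $\sqrt{-g}R$ is $\theta^\alpha=\go^{\mu\nu}\delta\Gamma^\alpha_{\mu\nu}-\go^{\alpha\mu}\delta\Gamma^\beta_{\mu\beta}$. Hence on such a metric
\be
16\pi\frac{\partial\Lambda}{\partial\phi_{,\alpha}}\delta\phi=\theta^\alpha-\delta k^\alpha-\partial_\beta\left(\eta_{\mu\nu}h^{\nu[\alpha}\delta h^{\beta]\mu}\right),
\ee
where the last term has zero divergence and cancels the derivatives of $\delta h^{\mu\nu}$ in $\delta v^\alpha$. For $\delta=\Lie$ we have $\theta^\alpha=\partial_\beta[\sqrt{-g}(\nabla^\beta\xi^\alpha-\nabla^\alpha\xi^\beta)]$ in vacuum. We also have $\delta k^\alpha=\xi^\alpha\partial_\beta k^\beta-2\partial_\beta(\xi^{[\alpha}k^{\beta]})$ and $16\pi\Lambda=-\partial_\beta k^\beta$. Therefore $\cJ^\alpha=\partial_\beta Q^{\alpha\beta}$, with
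\be\label{superpot}
16\pi Q^{\alpha\beta}=\sqrt{-g}\left(\nabla^\beta\xi^\alpha-\nabla^\alpha\xi^\beta\right)+2\xi^{[\alpha}k^{\beta]}-\eta_{\mu\nu}h^{\nu[\alpha}\Lie h^{\beta]\mu}.
\ee
Since $Q^{\alpha\beta}$ is antisymmetric, the surface charge
\be
C_\xi=r^2\oint n_iQ^{0i}
\ee
satisfies
\be\label{balance}
\partial_0C_\xi=-r^2\oint n_i\cJ^i,\qquad \partial_rC_\xi=r^2\oint\cJ^0.
\ee

\section{Solutions of the field equations to all orders}\label{sec:solutions}

We now regard $r$ as the evolution parameter. Define the momentum $\Pi$ by $r^2\delta\Lambda=\Pi\cdot\delta(\partial_r\phi)$, where only $\partial_r\phi$ is varied. Then $\Pi=-r^2\partial_r\phi/4\pi$ plus nonlinear terms, and this relation can be inverted as a power series. The Euler--Lagrange equations become Hamilton's equations for
\be
\mathcal{H}=\oint\left(\Pi\cdot\partial_r\phi-r^2\Lambda\right)=\mathcal{H}_0+V.
\ee
Here $\mathcal{H}_0$ is the quadratic part without time derivatives. By itself it would give Laplace's equation for each Cartesian component of $\phi$.

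With $c_l=4\pi/(2l+1)$, introduce ten-component amplitudes $q_{lm}(t,r)$ and $p_{lm}(t,r)$ by
\bea
\phi=\sum_{lm}\left(r^lq_{lm}+c_lr^{-l-1}p_{lm}\right)\cY_{lm},\label{amp}\\
\Pi=-\frac{1}{4\pi}\sum_{lm}\left(lr^{l+1}q_{lm}-(l+1)c_lr^{-l}p_{lm}\right)\cY_{lm}.
\eea
They are the surface integrals
\be\label{ampint}
\fl q_{lm}=\frac{r^{-l}}{2l+1}\oint\left[(l+1)\phi-\frac{4\pi}{r}\Pi\right]\cY_{lm},\qquad
p_{lm}=r^l\oint\left[\frac{lr}{4\pi}\phi+\Pi\right]\cY_{lm}.
\ee
Write $\langle p,q\rangle=\sum_{lm}p_{lm}\cdot q_{lm}$. For any variation at fixed $r$, substitution gives
\be\label{oneform}
\oint\Pi\cdot\delta\phi=\langle p,\delta q\rangle+\delta F,\qquad F=\frac12\oint\Pi\cdot\phi-\frac12\langle p,q\rangle.
\ee
The amplitudes are thus canonical. They are constant under the flow of $\mathcal{H}_0$, so the field equations read
\be\label{hamilton}
\partial_rq=V_p,\qquad\partial_rp=-V_q.
\ee
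The subscripts denote variational derivatives. For any polynomial $W$ in the amplitudes and their time derivatives, these are defined by integrating by parts in $x^0$:
\be\label{varder}
\delta W=\langle W_q,\delta q\rangle+\langle\delta p,W_p\rangle+\partial_0\Theta_W(\delta).
\ee
The boundary term $\Theta_W$ is a polynomial linear in the variations and their time derivatives. All these operations are local in time.

We will remove $V$ by canonical transformations. To control the sums over multipoles we first specify the class of expressions that occur. Let $z_A$ run over the components of $r^lq_{lm}$ and $r^{-l-1}p_{lm}$. Since $\phi$ and $\Pi$ are smooth, at each order in $\ve$ the $z_A$ and their derivatives decrease faster than any power of $l$. Call an expression \emph{admissible} if it is a finite sum of terms
\be\label{admissible}
r^{\kappa}\left(\log\frac rb\right)^n\sum_{A_1\ldots A_d}c_{A_1\ldots A_d}\;\partial_0^{k_1}z_{A_1}\cdots\partial_0^{k_d}z_{A_d},\qquad d\geq2.
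\ee
Here $\kappa$ and $n\geq0$ are integers, $b$ is a fixed length, and the array $c$ is rotationally invariant and bounded by a polynomial in the largest $l$. Such sums converge absolutely and can be differentiated term by term. With $k=k_1+\cdots+k_d$, we give the term (\ref{admissible}) the \emph{grade} $e=2(d-2)+k$. It is then $O(\ve^{e+4})$. The coefficients in $V$ are integrals of products of spherical harmonics, their angular gradients and $n^i$. Thus $V$ is a series of admissible terms of grades $e\geq2$, with $\kappa=k$ on dimensional grounds.

Two operations preserve admissibility. The first is the derivation $D_W$ associated with an admissible $W$. It commutes with $\partial_0$ and is defined by
\be
D_Wq=W_p,\qquad D_Wp=-W_q.
\ee
Rotational invariance bounds each $l$ in (\ref{admissible}) by the sum of the others plus $2d$. Each coefficient of $D_WU$ is therefore a finite sum, and is again polynomially bounded. For the same reason $D_Wz_A$ decreases rapidly with $l$. The grade of $D_WU$ is the sum of the grades of $W$ and $U$.

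The second operation is integration in $r$ at fixed $p$ and $q$. Each monomial depends on $r$ as $r^\nu\log^n(r/b)$ with integer $\nu$. As in finite-part integration \cite{bd}, we take the antiderivative that is $r^{\nu+1}$ times a polynomial in $\log(r/b)$, with no constant term when $\nu=-1$. The only divisors are nonzero integers, so the bounds persist.

The recursion is a sequence of Lie transforms \cite{deprit}. Let $V_e$ be the part of the current Hamiltonian with the lowest grade, and let $W=W_e$ be its antiderivative. Define new amplitudes by
\be\label{lie}
(q,p)=e^{D_W}(q',p').
\ee
Differentiating in $r$ shows that their evolution is generated by
\be
e^{D_W}D_Ve^{-D_W}-\int_0^1e^{\tau D_W}D_{\partial_rW}e^{-\tau D_W}d\tau.
\ee
The Jacobi identity for the canonical bracket states that $[D_W,D_U]=D_{D_WU}$, and it holds for variational derivatives (chapter 7 of \cite{olver}). The new amplitudes therefore obey (\ref{hamilton}) with
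\be\label{newV}
V'=e^{D_W}V-\sum_{n=0}^\infty\frac{D_W^nV_e}{(n+1)!}.
\ee
This is a series of admissible terms of grades greater than $e$. Step $e$ changes the amplitudes by $O(\ve^{e+2})$, so only finitely many steps contribute at any order. In the limit the Hamiltonian vanishes, and we obtain amplitudes $\hat q_{lm}(t)$ and $\hat p_{lm}(t)$ that are independent of $r$. Conversely, running the recursion backwards from such amplitudes gives a solution of the Euler--Lagrange equations.

We collect the new amplitudes in the harmonic functions
\be
\hat\phi=(\hat u,\hat a_i,\hat s_{ij})=\sum_{lm}\left(r^l\hat q_{lm}+c_lr^{-l-1}\hat p_{lm}\right)\cY_{lm},
\ee
and call the two terms the \emph{regular} and the \emph{decaying} part. Every generator has grade at least 2. Consequently, if two solutions differ by $\delta\phi=O(\ve^n)$, then
\be\label{triangular}
\delta\hat\phi=\delta\phi+O(\ve^{n+2}).
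\ee

Expand $\hat a_i$ and the trace-free part of $\hat s_{ij}$ in pure-orbital harmonics \cite{thorne}. These are labelled by $l$ and by the total angular momentum $J$. For spin $1$ or $2$, each multiplet $(l,J)$ allowed by the triangle rule occurs once. The mass, current and tidal moments are the STF tensors defined by
\bea
\fl \hat u=\ve^2\sum_{l=0}^\infty\frac1{l!}\left[(-1)^lM_L\partial_L\frac1r+G_Lx^L\right],\label{defMG}\\
\fl \hat a_i\big|_{l=J}=\ve^3\sum_{l=1}^\infty\frac{l}{(l+1)!}\,\epsilon_{ijk}\left[(-1)^lS_{jL-1}\partial_{kL-1}\frac1r-\frac14H_{jL-1}x^{kL-1}\right].\label{defSH}
\eea
Equations (\ref{ampint}), (\ref{lie}) and (\ref{newV}) express them, at any order, through surface integrals of the metric.

To compare them with the moments of RF we carry out the first step. The quadratic part of $V_2$ is $-(r^2/8\pi)\oint\partial_0\phi\cdot\partial_0\phi$. Omitting the labels $lm$, its antiderivative is
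\be\label{W2}
\fl \bar W=-\frac1{8\pi}\sum_{lm}\left[\frac{r^{2l+3}}{2l+3}\,\partial_0q\cdot\partial_0q+c_lr^2\,\partial_0p\cdot\partial_0q-\frac{c_l^2r^{1-2l}}{2l-1}\,\partial_0p\cdot\partial_0p\right].
\ee
The rest of $V_2$ comes from the cubic terms of $\Lambda$ without time derivatives. Equation (\ref{pureu}) excludes terms of type $uuu$, and time reversal excludes terms odd in $a_i$. By (\ref{orders}) the remaining terms are $O(\ve^8)$. They change the amplitudes of $u$ by $O(\ve^6)$ and those of $a_i$ by $O(\ve^5)$. Thus $a_i=\hat a_i+O(\ve^5)$. Inserting $q=\hat q+\bar W_p$ and $p=\hat p-\bar W_q$ in the $u$ component of (\ref{amp}) gives
\be
u=\hat u+\partial_0^2\sum_{lm}\left[\frac{r^{l+2}\hat q^{\,u}_{lm}}{2(2l+3)}-\frac{c_lr^{1-l}\hat p^{\,u}_{lm}}{2(2l-1)}\right]\cY_{lm}+O(\ve^5).
\ee
Since $\partial_{<L>}r=-r^2\partial_L(1/r)/(2l-1)$, the sum reproduces the second-derivative terms of (\ref{psi}). Therefore
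\bea
\fl M_L=\nw M_L+\ve^2\,\pn M_L+O(\ve^3),\qquad S_L=\nw S_L+O(\ve^2),\nn\\
\fl G_L=\nw G_L+\ve^2\,\pn G_L+O(\ve^3),\qquad H_L=\nw H_L+O(\ve^2).\label{agree}
\eea

For later use we rewrite $\bar W$ with the identity
\be\label{stfint}
\oint(X_Ln^L)(Y_Ln^L)=\frac{4\pi\,l!}{(2l+1)!!}X_LY_L,
\ee
valid for STF tensors \cite{thorne}. The result is
\be\label{Wstf}
\bar W=-\frac{\ve^6}{2}\sum_{l=0}^\infty\frac1{l!}\left(\dot G_L\dot{\cA}_L+\dot M_L\dot{\cB}_L\right)+O(\ve^7),
\ee
where
\be\label{AB}
\fl \cA_L=\frac{r^{2l+3}}{(2l+3)!!}G_L+\frac{r^2}{2(2l+1)}M_L,\qquad
\cB_L=\frac{r^2}{2(2l+1)}G_L-\frac{(2l-1)!!\,r^{1-2l}}{4l^2-1}M_L.
\ee

\section{Adapted coordinates}\label{sec:adapted}

The functions $\hat\phi$ contain other amplitudes besides those in (\ref{defMG}) and (\ref{defSH}). We use the freedom left by the harmonic condition to remove one member of each unwanted canonical pair. We call a harmonic coordinate system \emph{adapted} if the following conditions hold to all orders:
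\begin{itemize}
\item[(a)] $M_i=G=H_i=0$.
\item[(b)] $\hat a_i$ has no decaying modes with $l=J+1$ and no regular modes with $l=J-1$.
\item[(c)] The trace-free part of $\hat s_{ij}$ has no decaying modes with $l\geq J$ and no regular modes with $l<J$. The trace $\hat s_{kk}$ has no regular part.
\end{itemize}

We first solve a linear problem. For functions $\sigma$ and $\sigma_i$ obeying Laplace's equation, consider the changes
\be\label{static}
\delta\hat a_i=-\frac14\partial_i\sigma,\qquad\delta\hat s_{ij}=\partial_i\sigma_j+\partial_j\sigma_i-\delta_{ij}\partial_k\sigma_k.
\ee
We claim that they can always enforce (b) and (c). Doing so fixes $\sigma$ up to a function of time, and $\sigma_i$ up to a time-dependent Euclidean Killing vector.

A gradient preserves $J$. It raises $l$ by one on decaying modes and lowers it by one on regular modes. The nonconstant modes of $\sigma$ are thus mapped one-to-one onto the modes listed in (b). The modes $(l',J)$ of $\sigma_i$ have $|l'-J|\leq1$ and $l'+J\geq1$, and fall into three groups.
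\begin{itemize}
\item Decaying modes produce trace-free parts with $l=l'+1$. These are all the trace-free modes with $l\geq J$. None of the images vanishes, because Euclidean conformal Killing vectors in three dimensions are polynomials.
\item Regular modes with $l'\leq J$ produce $l=l'-1<J$, and so have trace-free images. The image vanishes only for Killing vectors, which are the two cases with $J=1$. The cases $J\geq2$ give all the trace-free modes with $l<J$.
\item Regular modes with $l'=J+1$ produce $l=J$. They give all regular modes of the trace, since
\be\label{div}
\partial_ix^{<iL>}=\frac{(l+1)(2l+3)}{2l+1}x^{<L>}.
\ee
\end{itemize}
In each family the square of the nonzero proportionality factor is a rational function of $J$, by the gradient and recoupling formulae for spherical harmonics. Dividing by these factors does not affect convergence, and the claim follows.

We now construct adapted coordinates by induction. By (\ref{zeta}) and (\ref{agree}), the coefficients of $\ve^2$ and $\ve^3$ in $\hat\phi$ satisfy (a)--(c). Suppose this is true below order $\ve^n$, with $n\geq4$. Make the transformation $x'^\mu=x^\mu+\lambda^\mu$, where
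\bea
\lambda^0=\ve^{n-1}\left(f+\dot y_kx^k\right)+\ve^n\sigma+O(\ve^{n+1}),\nn\\
\lambda^i=\ve^{n-2}y_i+\ve^{n-1}\epsilon_{ijk}\omega_jx^k+\ve^n\left(\sigma_i+\frac{r^2}{6}\ddot y_i\right)+O(\ve^{n+1}),\label{transf}
\eea
and $f$, $y_i$, $\omega_i$ depend only on $t$. The displayed terms satisfy $g^{\alpha\beta}\partial_\alpha\partial_\beta\lambda^\mu=O(\ve^{n+1})$. The remainders are chosen, by solving successive Poisson equations, so that the new coordinates are harmonic to all orders.\footnote{Each source can be cut off near $r_\pm$ and inserted in the Poisson integral. The total shrinking of the buffer region can be made as small as we please.} The change of $h^{\mu\nu}$ is $2\partial^{(\mu}\lambda^{\nu)}-\eta^{\mu\nu}\partial_\alpha\lambda^\alpha-\lambda^k\partial_kh^{\mu\nu}+O(\ve^{n+1})$. It starts at order $\ve^n$, with coefficients
\bea
\delta u=\dot f+\ddot y_kx^k+y_k\partial_k\Phi,\qquad\delta a_i=\frac14\left(\epsilon_{ijk}\dot\omega_jx^k-\partial_i\sigma\right),\nn\\
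\delta s_{ij}=2\partial_{(i}\sigma_{j)}+\frac23x_{(i}\ddot y_{j)}-\delta_{ij}\left(\partial_k\sigma_k+\dot f+\frac43\ddot y_kx^k\right).\label{changes}
\eea
By (\ref{triangular}) these are also the changes of $\hat\phi$ at that order. The term $y_k\partial_k\Phi$ shifts the mass dipole by $\nw My_i$, so we can choose $y_i$ to cancel $M_i$. We then choose $f$ to cancel $G$ and $\omega_i$ to cancel $H_i$. Finally we choose $\sigma$ and $\sigma_i$ to enforce (b) and (c), which does not disturb (a). This completes the induction. At $n=4$ only $\sigma_i$ is needed, so (\ref{orders})--(\ref{zeta}) are preserved.

The result is unique in the following sense. Two adapted systems related by a series $\lambda^\mu=O(\ve^2)$ differ only by a constant rotation and a constant shift of time. To see this, let $\ve^k$ be the first order present in $\lambda^\mu$. At that order (b) and (c) force $\lambda^0=f(t)$ and $\lambda^i=y_i(t)+\epsilon_{ijk}\omega_j(t)x^k$. At order $\ve^{k+1}$ the conditions $G=H_i=0$ give $\dot f=\dot\omega_i=0$, and we remove $f$ and $\omega_i$ by a constant transformation. Conditions (b) and (c) then make the next coefficient of $\lambda^0$ equal to $\dot y_kx^k$ plus a function of time, and that of $\lambda^i$ a Killing vector. Hence $\delta\phi=O(\ve^{k+2})$, with $\delta u$ of the form (\ref{changes}). The condition $M_i=0$ gives $y_i=0$, and the argument repeats at the next order.

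In adapted coordinates the moments $M_L,S_L,G_L,H_L$ determine the metric. Suppose two solutions have the same moments and first differ at order $\ve^n$. By (\ref{triangular}) their difference at that order obeys Laplace's equation, satisfies (b) and (c), and has $\delta u=0$. The harmonic condition gives $\partial_i\delta a_i=\partial_j\delta s_{ij}=0$. The only modes left in $\delta a_i$ are $T_{iL}\partial_L(1/r)$ and $T_Lx^{<iL>}$ with STF coefficients. Their divergences are nonzero and independent, so $\delta a_i=0$. Next, the three-dimensional metric perturbation $\delta s_{ij}-\delta_{ij}\delta s_{kk}$ has zero linearized Ricci tensor, and hence zero linearized curvature. The shell is simply connected, so this perturbation equals $2\partial_{(i}\sigma_{j)}$, and $\nabla^2\sigma_i=\partial_j\delta s_{ij}=0$. By (c), $\sigma_i$ is a Killing vector, and $\delta s_{ij}=0$.

We use adapted coordinates from now on. The pairing $\langle\hat p,\hat q\rangle$ is diagonal in $(l,J)$ and does not mix the trace of $\hat s_{ij}$ with its trace-free part. By (b) and (c), either $\hat p$ or $\hat q$ vanishes in every mode other than those of (\ref{defMG}) and (\ref{defSH}). We evaluate the surviving terms with (\ref{product}), (\ref{stfint}) and
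\be
\epsilon_{ij<a_l}S_{L-1>j}\;\epsilon_{ik<a_l}H_{L-1>k}=\frac{l+1}{l}S_LH_L.
\ee
Since $\Lie$ preserves each type of mode, we find
\be\label{pairing}
\langle\hat p,\Lie\hat q\rangle=\ve^4\sum_{l=2}^\infty\frac1{l!}\left[M_L\,\Lie G_L+\ve^2\frac{l}{l+1}S_L\,\Lie H_L\right].
\ee
The terms with $l<2$ vanish by (a). The same formula holds with $\Lie$ omitted on both sides.

\section{Spin}\label{sec:spin}

We first reduce the flux in (\ref{balance}) to the pairing (\ref{pairing}). We keep $\xi$ general, because the result is also needed for the energy. Any rotationally invariant function $U$ of the amplitudes satisfies $\Lie U=\xi^0\partial_0U$. Since $n_i\xi^i=0$, Eq.~(\ref{oneform}) with $\delta=\Lie$ gives
\be\label{flux0}
r^2\oint n_i\cJ^i=\oint\Pi\cdot\Lie\phi=\langle p,\Lie q\rangle+\xi^0\partial_0F.
\ee

Each step of the recursion changes $\langle p,\Lie q\rangle$ by a total time derivative. Indeed, for an admissible generator $W$,
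\bea
D_W\langle p,\Lie q\rangle&=&-\langle W_q,\Lie q\rangle+\langle p,\Lie W_p\rangle\nn\\
&=&-\langle W_q,\Lie q\rangle-\langle\Lie p,W_p\rangle+\xi^0\partial_0\langle p,W_p\rangle\;=\;\partial_0\beta_W,
\eea
where we used (\ref{varder}) and defined
\be\label{beta}
\beta_W=\Theta_W(\Lie)+\xi^0\left(\langle p,W_p\rangle-W\right).
\ee
Under the transformation (\ref{lie}) we therefore have
\be\label{step}
\langle p,\Lie q\rangle=\langle p',\Lie q'\rangle+\partial_0\sum_{n=0}^\infty\frac{D_W^n\beta_W}{(n+1)!},
\ee
with the sum evaluated on the primed amplitudes. Let $B_\xi$ be the total of these sums over all steps. Then
\be\label{flux}
r^2\oint n_i\cJ^i=\langle\hat p,\Lie\hat q\rangle+\partial_0\left(\xi^0F+B_\xi\right),
\ee
and (\ref{balance}) becomes
\be\label{master}
\partial_0N_\xi=-\langle\hat p,\Lie\hat q\rangle,\qquad N_\xi=C_\xi+\xi^0F+B_\xi.
\ee
At each order $N_\xi$ contains finitely many time derivatives and no time integrals.

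The charge $N_\xi$ does not depend on the radius. By (\ref{balance}), its radial derivative is
\be
R_\xi=r^2\oint\cJ^0+\frac{d}{dr}\left(\xi^0F+B_\xi\right).
\ee
This is a universal series of polynomials in $\hat p$, $\hat q$ and their time derivatives, with no constant term. Choose finitely many of these amplitudes to be arbitrary functions of time, of order $\ve^2$, and set the others to zero. They define a solution of the Euler--Lagrange equations of $\Lambda$, which need not obey the harmonic condition. Both $\partial_\alpha\cJ^\alpha=0$ and (\ref{flux}) hold for this solution. As $\langle\hat p,\Lie\hat q\rangle$ is independent of $r$, they imply $\partial_0R_\xi=0$. The functions can vanish near one time and have arbitrary values and derivatives at another. Hence every coefficient of $R_\xi$ is zero.

Now take $\xi=\epsilon_{ijk}x^j\partial_k$ and define the spin by
\be\label{spindef}
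\cS_i=-\ve^{-3}N_\xi.
\ee
For STF tensors, $X_L\,\Lie Y_L=l\,\epsilon_{ijk}X_{jL-1}Y_{kL-1}$. Equations (\ref{master}) and (\ref{pairing}) give
\be
\dot{\cS}_i=\sum_{l=2}^\infty\frac{\epsilon_{ijk}}{(l-1)!}\left[M_{jL-1}G_{kL-1}+\ve^2\frac{l}{l+1}S_{jL-1}H_{kL-1}\right],
\ee
which is the spin evolution equation (\ref{spinlaw}).

We next make the first two orders explicit. For a rotation, (\ref{superpot}) gives
\be\label{Cspin}
C_\xi=\frac{r^2}{4\pi}\oint\xi^k\left(\partial_ra_k-\frac{a_k}{r}\right)+\mbox{nonlinear terms},
\ee
and the nonlinear terms are $O(\ve^5)$. Only the mode $a_k=\ve^3\epsilon_{kmn}\nw S_mx^n/2r^3$ contributes at leading order, so $C_\xi=-\ve^3\,\nw S_i+O(\ve^5)$. Moreover $B_\xi=\Theta_{\bar W}(\Lie)+O(\ve^6)$, which can be read off from (\ref{Wstf}). The spin therefore reduces to that of \cite{racine} at leading order, and to 1PN accuracy it is
\be\label{spin1pn}
\cS_i=-\ve^{-3}C_\xi+\ve^2\sum_{l=0}^\infty\frac{\epsilon_{ijk}}{l!}\left(\dot{\cA}_{jL}G_{kL}+\dot{\cB}_{jL}M_{kL}\right)+O(\ve^3).
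\ee
By (\ref{agree}) it obeys
\bea
\fl \dot{\cS}_i=\sum_{l=1}^\infty\frac{\epsilon_{ijk}}{l!}\bigg[\nw M_{jL}\nw G_{kL}+\ve^2\Big(\pn M_{jL}\nw G_{kL}+\nw M_{jL}\pn G_{kL}\nn\\
+\frac{l+1}{l+2}\,\nw S_{jL}\nw H_{kL}\Big)\bigg]+O(\ve^3).\label{torque1pn}
\eea
The first term is Racine's torque. The complete right-hand side is the torque found by DSX \cite{dsxIII} from volume integrals over weakly self-gravitating matter. This provides an independent check, and shows that their formula also holds for compact objects. The components refer to the adapted frame. Precession of that frame relative to distant stars is described at 1PN order by the rotation matrix of RF.

\section{Energy}\label{sec:energy}

We now take $\xi=\partial_0$ and define the energy by
\be\label{energydef}
\cE=\ve^{-2}\left(N_\xi+\langle\hat p,\hat q\rangle\right).
\ee
The second term removes the interaction energy, so that no work is done while the multipoles of the body are held fixed. This is the convention of \cite{purdue,favata}. Equation (\ref{master}) gives $\ve^2\partial_0\cE=\langle\partial_0\hat p,\hat q\rangle$. With (\ref{pairing}), this is the energy evolution equation (\ref{energylaw}).

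To obtain $\cE$ through 2PN order we need only the generator $\bar W$. The rest of $W_2$ is $O(\ve^8)$ and the later generators are $O(\ve^7)$. Since $\bar W$ is quadratic in first time derivatives, $\Theta_{\bar W}(\partial_0)=2\bar W$. Up to $O(\ve^7)$ we then have
\be
B_\xi=\bar W+\langle p,\bar W_p\rangle,\qquad
\langle p,q\rangle=\langle\hat p,\hat q\rangle+\langle p,\bar W_p\rangle-\langle\bar W_q,q\rangle.
\ee
Inserting these in (\ref{energydef}) and using (\ref{oneform}) and (\ref{Wstf}), we find
\bea
\fl \cE=\ve^{-2}\left(C_\xi+\frac12\oint\Pi\cdot\phi\right)+\frac{\ve^2}{2}\sum_{l=2}^\infty\frac1{l!}\left(M_LG_L+\ve^2\frac{l}{l+1}S_LH_L\right)\nn\\
+\frac{\ve^4}{2}\sum_{l=0}^\infty\frac1{l!}\left(G_L\ddot{\cA}_L-\dot G_L\dot{\cA}_L+M_L\ddot{\cB}_L-\dot M_L\dot{\cB}_L\right)+O(\ve^5).\label{energy2pn}
\eea
By (\ref{agree}) its evolution is
\bea
\fl \dot{\cE}=\ve^2\sum_{l=2}^\infty\frac1{l!}\bigg[\nw G_L\nw\dot M_L+\ve^2\Big(\pn G_L\nw\dot M_L+\nw G_L\pn\dot M_L\nn\\
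+\frac{l}{l+1}\,\nw H_L\nw\dot S_L\Big)\bigg]+O(\ve^5).\label{work2pn}
\eea
For a system of bodies, the tidal moments in (\ref{torque1pn}) and (\ref{work2pn}) are given in terms of the worldlines and multipoles in section V of RF. Both equations can thus be used without any 2PN transformation to a global frame.

As a check we recover Racine's energy equation. For $\xi=\partial_0$, Eq.~(\ref{superpot}) gives
\be\label{Cenergy}
C_\xi=-\frac{r^2}{16\pi}\oint\left(4\partial_ru+\partial_rs_{kk}+4n_i\partial_0a_i\right)+\mbox{nonlinear terms},
\ee
and the nonlinear terms are $O(\ve^6)$. The Landau--Lifshitz energy $E_\Sigma$ used in \cite{racine} is thus $C_\xi-(r^2/\pi)\oint u\,\partial_ru$ through order $\ve^4$. Its value, computed in section 5 of that paper, can be written as
\be
\fl E_\Sigma=\ve^2\,\nw M+\ve^4\,\pn M+\ve^4\sum_{l=2}^\infty\frac{2l+1}{2\,l!}\,\nw M_L\nw G_L-\frac{7r^2}{8\pi}\oint u\,\partial_ru+O(\ve^5).
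\ee
To the same order $\frac12\oint\Pi\cdot\phi=-(r^2/8\pi)\oint u\,\partial_ru$. The three integrals of $u\,\partial_ru$ cancel in (\ref{energy2pn}), as independence of $r$ requires. We are left with
\be
\cE=\nw M+\ve^2\left[\pn M+\sum_{l=2}^\infty\frac{l+1}{l!}\,\nw M_L\nw G_L\right]+O(\ve^3).
\ee
The leading terms of (\ref{work2pn}) then give $\nw\dot M=0$ and
\be
\pn\dot M=-\sum_{l=2}^\infty\frac1{l!}\left[l\,\nw\dot M_L\nw G_L+(l+1)\,\nw M_L\nw\dot G_L\right],
\ee
in agreement with \cite{racine,dsxII}.

Finally we show that $\cE$ and $\cS_i$ have the expected meaning at all orders. Suppose that during some interval the tidal moments vanish and $M_L$ and $S_L$ are constant. The moments determine the metric, so the metric is stationary. On dimensional grounds, each term of $\phi-\hat\phi$ is then a product of two or more factors $r^l\hat q_{lm}$ and $r^{-l-1}\hat p_{lm}$, possibly with logarithms but with no further power of $r$.

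It follows that $\hat q=0$. Indeed, if $\hat q=O(\ve^n)$, the only non-negative powers of $r$ in $\phi$ at order $\ve^n$ come from the regular part of $\hat\phi$. Each spherical-harmonic component of the harmonic condition is a polynomial in $\log r$ with convergent Laurent series as coefficients, so the condition holds power by power. The regular parts of $\hat a_i$ and $\hat s_{ij}$ are therefore divergence-free at order $\ve^n$. They vanish by the argument used in section~\ref{sec:adapted} to show that the moments determine the metric.

With $\hat q=0$ the series extends, order by order, to an asymptotically flat vacuum metric for all $r>r_-$. The harmonic condition excludes $1/r$ terms in $a_i$ and $s_{ij}$. Together with (b) and time reversal, it gives
\be\label{asympt}
\fl g_{00}=-1+\frac{2\ve^2M}{r}+O(r^{-2}),\qquad g_{0i}=-\frac{2\ve^3\epsilon_{ijk}S_jx^k}{r^3}+O(r^{-3}),
\ee
with possible logarithms in the remainders. We may evaluate $N_\xi$ as $r\to\infty$. The stationary terms of $B_\xi$ are at least cubic in $z_A=O(1/r)$ and carry at most a factor $r^2$, so they tend to zero. So do $F$ and the nonlinear terms in (\ref{Cspin}) and (\ref{Cenergy}). The linear terms give
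\be
\cE=M,\qquad\cS_i=S_i.
\ee
By (\ref{asympt}), $\ve^2\cE$ and $\ve^3\cS_i$ are the usual mass and angular momentum of an isolated body \cite{mtw}. If a body passes from one such state to another, the time integrals of (\ref{spinlaw}) and (\ref{energylaw}) give the changes of these quantities to all orders.

\section{Conclusion}

We have extended the spin and energy evolution equations of \cite{racine} from leading order to all post-Newtonian orders, for any body surrounded by a vacuum region in which the expansion holds. The torque (\ref{spinlaw}) and the work (\ref{energylaw}) are bilinear in a single set of moments. These moments are computed from the metric by a recursion that makes no reference to the structure of the body, and they determine the metric in turn. At the first new order they are the moments of RF, so Eqs.~(\ref{torque1pn}) and (\ref{work2pn}) apply directly to systems of compact objects.

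The result has three limitations. It concerns asymptotic series, whose existence we assume and whose convergence in $\ve$ we do not address. Beyond 1PN order the moments are those defined by our recursion and may depend on the length $b$; the equations hold for every $b$, but other definitions of the moments can introduce nonlinear terms. We have also not expressed the higher-order tidal moments in terms of the other bodies, which requires matching to a global solution. A natural next problem is the force law. Spatial translations do not preserve the surfaces of constant $r$, so it will need an additional argument.

\section*{References}

\begin{thebibliography}{99}
\bibitem{rf} \'E. Racine and \'E.\'E. Flanagan, Phys. Rev. D {\bf 71}, 044010 (2005).
\bibitem{racine} \'E. Racine, Class. Quantum Grav. {\bf 23}, 373 (2006), arXiv:gr-qc/0405058.
\bibitem{dsxII} T. Damour, M. Soffel and C. Xu, Phys. Rev. D {\bf 45}, 1017 (1992).
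\bibitem{bhy} A. Balivada, A. Hegade K.R. and N. Yunes, arXiv:2604.21990.
\bibitem{dsxIII} T. Damour, M. Soffel and C. Xu, Phys. Rev. D {\bf 47}, 3124 (1993).
\bibitem{th} K.S. Thorne and J.B. Hartle, Phys. Rev. D {\bf 31}, 1815 (1985).
\bibitem{zhang} X.H. Zhang, Phys. Rev. D {\bf 31}, 3130 (1985).
\bibitem{purdue} P. Purdue, Phys. Rev. D {\bf 60}, 104054 (1999).
\bibitem{favata} M. Favata, Phys. Rev. D {\bf 63}, 064013 (2001).
\bibitem{bc} I.S. Booth and J.D.E. Creighton, Phys. Rev. D {\bf 62}, 067503 (2000).
\bibitem{by} J.D. Brown and J.W. York, Phys. Rev. D {\bf 47}, 1407 (1993).
\bibitem{mcgrath} P.L. McGrath {\it et al.}, arXiv:1312.3617.
\bibitem{harte} A.I. Harte, Class. Quantum Grav. {\bf 29}, 055012 (2012).
\bibitem{hbf} A.I. Harte, F.M. Blanco and \'E.\'E. Flanagan, arXiv:2504.11912.
\bibitem{mpu} J. Musaeus, A. Pound and S.D. Upton, arXiv:2609.10521.
\bibitem{pound} A. Pound, Phys. Rev. D {\bf 86}, 084019 (2012).
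\bibitem{gr} W.D. Goldberger and I.Z. Rothstein, Phys. Rev. D {\bf 73}, 104030 (2006).
\bibitem{ross} A. Ross, Phys. Rev. D {\bf 85}, 125033 (2012).
\bibitem{papa} I. Papadimitriou, J. High Energy Phys. {\bf 11}, 014 (2010).
\bibitem{amm} J.M. Arms, J.E. Marsden and V. Moncrief, Commun. Math. Phys. {\bf 78}, 455 (1981).
\bibitem{mtw} C.W. Misner, K.S. Thorne and J.A. Wheeler, {\it Gravitation}, Freeman, San Francisco (1973).
\bibitem{thorne} K.S. Thorne, Rev. Mod. Phys. {\bf 52}, 299 (1980).
\bibitem{dsxI} T. Damour, M. Soffel and C. Xu, Phys. Rev. D {\bf 43}, 3273 (1991).
\bibitem{goldberg} J.N. Goldberg, Phys. Rev. {\bf 111}, 315 (1958).
\bibitem{bernard} L. Bernard, L. Blanchet, A. Boh\'e, G. Faye and S. Marsat, Phys. Rev. D {\bf 93}, 084037 (2016).
\bibitem{katz} J. Katz, Class. Quantum Grav. {\bf 2}, 423 (1985).
\bibitem{iw} V. Iyer and R.M. Wald, Phys. Rev. D {\bf 50}, 846 (1994).
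\bibitem{bd} L. Blanchet and T. Damour, Phil. Trans. R. Soc. Lond. A {\bf 320}, 379 (1986).
\bibitem{deprit} A. Deprit, Celest. Mech. {\bf 1}, 12 (1969).
\bibitem{olver} P.J. Olver, {\it Applications of Lie Groups to Differential Equations}, 2nd ed., Springer, New York (1993).
\end{thebibliography}
\end{document}
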